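\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{thm-restate}
\usepackage{xspace}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\csr}{\textsc{CapSoR}\xspace}
\newcommand{\fpt}{\textsf{FPT}\xspace}
\newcommand{\guess}{\texttt{guess}\xspace}

\title{A Simple FPT Approximation for Capacitated Sum of Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsf{Capacitated Sum of Radii}, a metric space must be split into $k$ clusters of bounded size and minimum total radius. Filtser and Gadekar gave a deterministic $(3+2\sqrt2+\eps)$-approximation in \fpt time for non-uniform capacities, valid for every monotone symmetric norm of the radii. We give a simpler proof of their theorem, with the same factor and running time. Our algorithm ranks the possible centers once and then prunes the ranked lists by two distance rules. It selects every center in the same way and never removes a point from the instance. One swap of points proves feasibility. The argument also handles outliers, and a short calculation recovers the recent $(5+\eps)$-approximation of Dai and Li for the sum objective.
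\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Center based clustering divides a set $P$ of $n$ points of a metric space into $k$ clusters, each served by a center. The radius of a cluster is the largest distance from its center to one of its points. The $k$-center problem charges only for the largest radius, whereas \textsf{Sum of Radii} charges for all of them. The latter problem has constant factor approximations in polynomial time~\cite{CP04,BERW24} and a parameterized approximation scheme~\cite{GGY26}.

\paragraph*{Capacitated Clustering.}
In \textsf{Capacitated Sum of Radii} (\csr), a center opened at $p$ may serve at most $U_p$ points, and no two centers may be opened at the same point. We consider algorithms that are fixed parameter tractable (\fpt) in $k$. Inamdar and Varadarajan~\cite{IV20} obtained the first constant factor, for uniform capacities. For non-uniform capacities, Bandyapadhyay, Lochet, and Saurabh~\cite{BLS23} gave the factor $15+\eps$. Jaiswal, Kumar, and Yadav~\cite{JKY24} repaired a step of that proof and reached $4+\sqrt{13}+\eps$. Filtser and Gadekar~\cite[Theorem~3]{FG26} then proved the following theorem, whose terms are defined in Section~\ref{sec:prelim}.

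\begin{restatable}[Main Theorem]{theorem}{MainThm}\label{thm:main}
For every $\eps>0$, Non-Uniform \csr has a deterministic $(3+2\sqrt2+\eps)$-approximation algorithm with running time $2^{O(k^2\log k+k\log(k/\eps))}n^{O(1)}$. This holds for the sum and for every other monotone symmetric norm of the radii, under node capacities as well as under cluster capacities.
\end{restatable}

Very recently, Dai and Li~\cite{DL26} built on the algorithm of~\cite{FG26} and lowered the factor to $5+\eps$ for the sum objective (see Table~\ref{tb:results}).

Our contribution is a simpler proof of Theorem~\ref{thm:main}. It consists of one short procedure and two lemmas (Section~\ref{ss:main}). The only outside result it uses is that maximum bipartite matching is solvable in polynomial time. Section~\ref{sec:overview} compares it with the proofs in~\cite{FG26,DL26} and says which ideas come from them.

\begin{table}[ht]
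\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Norm} & \textbf{Approx.\ factor} & \textbf{Run time} & \textbf{Reference}\\\hline
$\ell_1$ & $15+\eps$ & $2^{O(k^2\log(k/\eps))}n^{O(1)}$ & \cite{BLS23}\\\hline
$\ell_p$ & $4+\sqrt{13}+\eps$ & $2^{O(k^3+k\log(k/\eps))}n^{O(1)}$ & \cite{JKY24}\\\hline
general & $3+2\sqrt2+\eps$ & $2^{O(k^2\log k+k\log(k/\eps))}n^{O(1)}$ & \cite{FG26}, Theorem~\ref{thm:main}\\\hline
$\ell_1$ & $5+\eps$ & $2^{O(k^2\log k+k\log(k/\eps))}n^{O(1)}$ & \cite{DL26}, Theorem~\ref{thm:ext}\\\hline
\end{tabular}
\caption{\small Results for non-uniform capacities. We derive the last two rows from the same procedure.}
\label{tb:results}
\end{table}

\subsection{Other Norm Objectives and Cluster Capacities}
Replacing the sum by a norm of the radii gives a family of problems that includes capacitated $k$-center. We bound each radius separately, so all monotone symmetric norms are treated together. Under \emph{cluster capacities}, introduced for this problem in~\cite{FG26}, the $i$-th cluster has a size limit $U_i$ wherever its center lies. We let the limit depend on both the cluster and its center, so one argument covers both models.

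\subsection{Suppliers, Outliers, and the Sum Objective}
In the \emph{supplier} version, centers are chosen from a given set of facilities, and a given set of clients is to be served. In the version with \emph{outliers}, up to $z$ clients may stay unserved, where $z$ is part of the input.

\begin{restatable}[Extensions]{theorem}{ExtThm}\label{thm:ext}
Theorem~\ref{thm:main} holds for the supplier version with outliers. For the sum objective, the factor can moreover be replaced by $5+\eps$.
\end{restatable}

For the sum objective with node capacities, this is due to Dai and Li~\cite[Theorems~1.3 and~1.5]{DL26}. The proof of Theorem~\ref{thm:main} does not depend on it.

\section{Overview of Techniques}\label{sec:overview}
Fix an optimal solution with clusters $C_i$ and centers $o_i$, and suppose that we know its radii $r_1\le\dots\le r_k$. We look for a substitute $y_i$ for each $o_i$. If $y_i$ is close to $o_i$, it can serve $C_i$. Otherwise it should serve $|C_i|$ points in its own vicinity, and the clusters that lose these points should take the points of $C_i$ in return. This exchange is the plan of Filtser and Gadekar~\cite{FG26}. The difficulty is that different exchanges may interfere with one another.

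\textbf{The earlier proofs.} Both~\cite{FG26} and~\cite{DL26} prevent interference by deleting points. When a ball is reserved for an exchange, its points leave the instance, and later balls are scored on what remains. Deletion damages some optimal clusters, which can then no longer be searched for. These clusters are marked, and a separate rule finds their centers at the end. The algorithms therefore sort the clusters into three kinds, and the proofs track, by induction, the remaining points, the intact clusters, and the available centers (see the analysis in~\cite[Section~5.1]{FG26} and~\cite[Lemmas~4.1 and~4.2]{DL26}).

\textbf{Fixed scores.} We delete only \emph{candidate centers}. For each $i$, the score of $y$ is the smaller of its capacity and the number of points within distance $r_i$ of it. Scores never change. We keep a list $F_i$ of candidates and take its best element. As long as $o_i\in F_i$, that element has score at least $|C_i|$. This is our only invariant.

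\textbf{Keep the side of the optimal center.} After fixing $y_i$, we ask for every $j>i$ whether $o_j$ lies in the ball of radius $r_i+r_j$ around $y_i$. We then keep in $F_j$ only the candidates on the same side as $o_j$. Both answers are useful. If $o_j$ is inside, then $y_j$ will be close enough to take part in an exchange with cluster $i$. If $o_j$ is outside, then the balls of radii $r_i$ and $r_j$ around $y_i$ and $y_j$ will be disjoint. This rule replaces the deletion of points, the marking, and the second way of choosing centers. The algorithm never decides which clusters exchange points; that choice is made only in the analysis.

\textbf{What we borrow.} Besides the exchange, we take from~\cite{FG26} the form of the score, the idea of discarding a ball around a misplaced candidate, the ``inside'' half of the rule above, and the balancing that gives $3+2\sqrt2$. What is new here is to freeze the scores and to prune candidates on both sides. This reduces the search to a statement about distances alone (Lemma~\ref{lem:select}), in which neither clusters nor capacities play a role. The averaging in Section~\ref{ss:ext} is that of Dai and Li~\cite{DL26}.

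\section{Further Related Work}
Replacement balls for optimal clusters, and the rounding of radii that we use, already appear in~\cite{BLS23}. The algorithm of~\cite{JKY24} finds such balls by repeatedly shrinking a set of points. Confining an optimal center by guessed distances is a common device in parameterized clustering; see, for example,~\cite{CGKLL19,ABB23}.

For uniform capacities, the factor $3+\eps$ is achievable in randomized \fpt time~\cite{JKY24,FG26,DL26}. In the supplier version, no deterministic \fpt algorithm achieves a constant factor below $3$ unless $\textsf{FPT}=\textsf{W[1]}$~\cite{DL26}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Problems}
Let $(P,\delta)$ be a metric space with $n\ge k$ points. We write $\ball(y,r)=\{p\in P:\delta(y,p)\le r\}$ and $[k]=\{1,\dots,k\}$.

\begin{definition}[Non-Uniform \csr]
For every $i\in[k]$ and $y\in P$ we are given an integer capacity $U_i(y)\ge0$. A \emph{solution} consists of distinct centers $y_1,\dots,y_k\in P$ and a partition of $P$ into possibly empty clusters $C_1,\dots,C_k$ with $|C_i|\le U_i(y_i)$. The radius of cluster $i$ is $\max_{p\in C_i}\delta(y_i,p)$, or $0$ if $C_i=\emptyset$. The cost of the solution is a given norm of its vector of radii.
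\end{definition}

\emph{Node capacities} are the case $U_i(y)=U_y$, and \emph{cluster capacities} are the case $U_i(y)=U_i$. As in~\cite{FG26}, a center need not belong to its own cluster. We assume that a solution exists, write $\opt$ for the minimum cost, and take $\eps\le1$.

\subsection{Norm objectives}
A norm on $\R^k$ is \emph{symmetric} if it is invariant under permutations of the coordinates. It is \emph{monotone} if $\|x\|\le\|x'\|$ whenever $|x_i|\le|x'_i|$ for all $i$. Throughout, $\|\cdot\|$ has both properties and can be evaluated in polynomial time.

\subsection{Preliminary claims}
The following two facts are standard.

\begin{lemma}[Recovering clusters]\label{lem:match}
Given distinct points $y_1,\dots,y_k$ and numbers $R_1,\dots,R_k$, we can find in polynomial time a solution with these centers and with $C_i\subseteq\ball(y_i,R_i)$ for all $i$, if there is one.
\end{lemma}
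\begin{proof}
Join each of $\min\{U_i(y_i),n\}$ copies of $i$ to all points of $\ball(y_i,R_i)$. The required solutions correspond to matchings that cover $P$ in this bipartite graph.
\end{proof}

\begin{lemma}[Rounding radii]\label{lem:round}
For $\gamma\in(0,1]$ we can enumerate a list $\cL$ of at most $n^2(k/\gamma+2)^k$ vectors with the following property. For every vector $r^*$ whose $k$ entries are distances in $P$ (zero included), some $r\in\cL$ satisfies $r\ge r^*$ coordinatewise and $\|r\|\le(1+\gamma)\|r^*\|$.
\end{lemma}
\begin{proof}
For each distance $\Delta$, put $h=\gamma\Delta/k$ and list all vectors with entries in $\{0,h,\dots,\lceil k/\gamma\rceil h\}$. Given $r^*$, take $\Delta=\max_i r_i^*$ and round each entry up to this grid. With $e_1=(1,0,\dots,0)$, we get $\|r\|\le\|r^*\|+kh\|e_1\|=\|r^*\|+\gamma\|\Delta e_1\|\le(1+\gamma)\|r^*\|$.
\end{proof}

\section{Non-Uniform Capacities}
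We now prove the main theorem, which we restate.
\MainThm*

\subsection{Node and Cluster \csr}\label{ss:main}
Fix an optimal solution with centers $o_1,\dots,o_k$ and clusters $C_1,\dots,C_k$. Suppose that we are given numbers $r_i\ge0$ with $C_i\subseteq\ball(o_i,r_i)$. Renumber the clusters, together with their capacity functions, so that $r_1\le\dots\le r_k$. Define the \emph{scores}
\[
s_i(y)=\min\bigl\{U_i(y),\ |\ball(y,r_i)|\bigr\},\qquad\text{and note that}\qquad s_i(o_i)\ge|C_i|.
\]
Algorithm~\ref{alg:select} selects the centers. It guesses the answers to questions about the unknown points $o_j$. We first analyze it with correct guesses, and remove the guesses in Section~\ref{ss:proof}. The value $\rho=0$ is included only to make the centers distinct.

\begin{algorithm}[ht]
\caption{\texttt{SELECT-CENTERS}$(r_1,\dots,r_k)$}\label{alg:select}
\SetAlgoVlined
$F_1,\dots,F_k\gets P$\;
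\For{$i=1,\dots,k$}{
  $y_i\gets$ a point of $F_i$ that maximizes $s_i$\;
  \While{\textnormal{(\guess) some $j\in[k]$ and $\rho\in\{0,r_i+r_j\}$ have $\delta(y_i,o_j)\le\rho$ and $\delta(y_i,o_i)>2\rho$}}{
    \guess such a $\rho$, and set $F_i\gets F_i\setminus\ball(y_i,2\rho)$\;\label{ln:reject}
    $y_i\gets$ a point of $F_i$ that maximizes $s_i$\;
  }
  \ForEach{\textnormal{$j>i$ and $\rho\in\{0,r_i+r_j\}$}}{
    \guess whether $\ball(y_i,\rho)$ or its complement contains $o_j$, and intersect $F_j$ with that set\;\label{ln:side}
  }
}
\Return $(y_1,\dots,y_k)$\;
\end{algorithm}

\subsubsection{Analysis}

\begin{lemma}[Selection]\label{lem:select}
With correct guesses, the while loop makes at most $2k$ iterations for each $i$. The returned points are distinct and satisfy, for all $i,j\in[k]$ and $\rho\in\{0,r_i+r_j\}$:
\begin{enumerate}
\item[(a)] $s_i(y_i)\ge s_i(o_i)$;
\item[(b)] if $\delta(y_i,o_j)\le\rho$, then $\delta(y_i,o_i)\le2\rho$;
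\item[(c)] for $i<j$, we have $\delta(y_i,o_j)\le\rho$ if and only if $\delta(y_i,y_j)\le\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Neither line~\ref{ln:reject} nor line~\ref{ln:side} removes an optimal center from its own list. So $o_i\in F_i$ at all times, which gives (a).

When a pair $(j,\rho)$ triggers line~\ref{ln:reject}, the removed set $\ball(y_i,2\rho)$ contains $\ball(o_j,\rho)$. That pair therefore cannot trigger the line again for this $i$. There are at most $2k$ pairs, so the loop ends within $2k$ iterations, and its exit condition is (b).

Line~\ref{ln:side} leaves in $F_j$ only points on the same side of $\ball(y_i,\rho)$ as $o_j$, and $y_j$ is later chosen among them. This is (c).

Finally, suppose that $y_i=y_j$ with $i<j$, and take $\rho=0$. Then (c) gives $y_i=o_j$, and (b) gives $y_i=o_i$. This contradicts $o_i\ne o_j$.
\end{proof}

\begin{lemma}[Swap]\label{lem:swap}
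If $y_1,\dots,y_k$ satisfy (a)--(c), then $P$ has a partition $C'_1,\dots,C'_k$ such that $|C'_i|\le U_i(y_i)$ and $C'_i\subseteq\ball\bigl(y_i,(3+2\sqrt2)r_i\bigr)$ for all $i$.
\end{lemma}
\begin{proof}
Let $\theta\in(0,1]$; we fix its value at the end. Call $i$ \emph{far} if $\delta(y_i,o_i)>(2+2/\theta)r_i$, and \emph{near} otherwise. Say that $i$ \emph{touches} $j$ if $\delta(y_i,o_j)\le r_i+r_j$.

Suppose that a far $i$ touches $j$. By (b), $(2+2/\theta)r_i<\delta(y_i,o_i)\le2r_i+2r_j$, so $r_i<\theta r_j$. In particular $i<j$, and (c) gives $\delta(y_j,y_i)\le r_i+r_j$. The triangle inequality through $y_i$ now yields
\begin{align}
\delta(y_j,o_j)&\le 2r_i+2r_j<(2+2\theta)r_j,\label{eq:near}\\
\delta(y_j,p)&\le(r_i+r_j)+(2r_i+2r_j)+r_i\le(3+4\theta)r_j\qquad\text{for all }p\in C_i.\label{eq:take}
\end{align}
As $\theta\le1/\theta$, inequality~\eqref{eq:near} shows that \emph{a far index touches only near indices}.

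For each far $i$, use (a) to choose $D_i\subseteq\ball(y_i,r_i)$ with $|D_i|=|C_i|$. If $D_i$ meets $C_j$, then $i$ touches $j$. If $D_i$ meets $D_j$ with $i<j$, then $\delta(y_i,y_j)\le r_i+r_j$, so by (c) again $i$ touches $j$. Neither is possible when $j$ is far. Hence the sets $C_i$ and $D_i$, taken over all far $i$, are pairwise disjoint.

For every far $i$, pair the points of $C_i$ with those of $D_i$, and let the two points of each pair trade clusters. Call the resulting partition $C'_1,\dots,C'_k$. No cluster changes its size, so $|C'_i|=|C_i|\le U_i(y_i)$ by (a). For far $i$ we have $C'_i=D_i\subseteq\ball(y_i,r_i)$. For near $j$, a point of $C'_j$ either was in $C_j$ or came from a far cluster that touches $j$. In the first case its distance to $y_j$ is at most $\delta(y_j,o_j)+r_j\le(3+2/\theta)r_j$. In the second case it is at most $(3+4\theta)r_j$, by~\eqref{eq:take}. For $\theta=1/\sqrt2$, both bounds equal $(3+2\sqrt2)r_j$.
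\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
Take the list $\cL$ of Lemma~\ref{lem:round} with $\gamma=\eps/6$. For each $r\in\cL$, renumber as above and run Algorithm~\ref{alg:select} with every possible sequence of guesses. Abandon a run if a list $F_i$ becomes empty or a while loop exceeds $2k$ iterations. Whenever the returned centers are distinct, apply Lemma~\ref{lem:match} with $R_i=(3+2\sqrt2)r_i$. Output the cheapest solution found.

Some $r\in\cL$ dominates the optimal radii and has $\|r\|\le(1+\eps/6)\opt$. For this $r$ and the correct guesses, Lemmas~\ref{lem:select} and~\ref{lem:swap} show that a solution is found. By monotonicity, its cost is at most $(3+2\sqrt2)\|r\|\le(3+2\sqrt2+\eps)\opt$.

For each $i$, the while condition is tested at most $2k+1$ times. Each test has at most $k+2$ outcomes: stop, or continue with one of at most $k+1$ values of $\rho$. Line~\ref{ln:side} adds at most $2k$ binary guesses for each $i$. The number of runs is therefore at most
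\[
|\cL|\cdot\bigl((k+2)^{2k+1}\,4^{k}\bigr)^k=2^{O(k^2\log k+k\log(k/\eps))}\,n^2,
\]
and each run takes polynomial time. \qed

\begin{remark}
Distinct points at distance zero can also be allowed. Let $\delta_{\min}$ be the smallest positive distance, and add $\eps\delta_{\min}/(8k)$ to the distance between every two distinct points. This gives a metric and raises every cost by at most $\eps\delta_{\min}\|e_1\|/8$. Every nonzero cost is at least $\delta_{\min}\|e_1\|$. So a positive optimum grows by a factor of at most $1+\eps/8$, and if $\opt=0$, a $7$-approximation in the new metric has original cost $0$.
\end{remark}

\subsection{Extension to Suppliers, Outliers, and the Sum Objective}\label{ss:ext}
\ExtThm*
\begin{proof}
\textbf{Suppliers and outliers.} Start each $F_i$ as the set of facilities, and use only clients in the scores, the sets $D_i$, and the matching. The proof of Lemma~\ref{lem:select} is unchanged. In Lemma~\ref{lem:swap}, regard the optimal outliers as one more part $C_0$, with no center and no distance requirement. The sets $D_i$ may meet $C_0$, but the swap preserves its size, as it does for every part. In Lemma~\ref{lem:match}, ask for a matching that misses at most $z$ clients.

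\textbf{The sum objective.} Following Dai and Li~\cite{DL26}, we average over the threshold. Choose $\theta$ uniformly from $(0,1]$ in the proof of Lemma~\ref{lem:swap}, and let $R_j$ be the radius of $C'_j$ around $y_j$. We claim that $\mathbb{E}[R_j]\le5r_j$.

Suppose that $r_j=0$. If $j$ is far, then $R_j=0$. If $j$ is near, then $\delta(y_j,o_j)=0$ and~\eqref{eq:near} prevents $j$ from receiving points, so again $R_j=0$. Now suppose that $r_j>0$, and put $x=\delta(y_j,o_j)/r_j$. By~\eqref{eq:near}, cluster $j$ can receive points from another, far cluster only when $x<2+2\theta$.
\begin{itemize}
\item Let $x>4$. Then $R_j\le r_j$ when $j$ is far, and $R_j\le(x+1)r_j$ when $j$ is near. The latter happens with probability $2/(x-2)$. Thus $\mathbb{E}[R_j]/r_j\le1+2x/(x-2)<5$.
\item Let $x\le4$, so that $j$ is always near, and put $\beta=\max\{0,x/2-1\}$. The points of $C_j$ lie within $(3+2\beta)r_j$ of $y_j$, and new points arrive only when $\theta>\beta$. By~\eqref{eq:take},
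\[
\mathbb{E}[R_j]/r_j\le\beta(3+2\beta)+\int_\beta^1(3+4\theta)\,d\theta=5.
\]
\end{itemize}
Hence some solution with centers $y_1,\dots,y_k$ has total radius at most $5\sum_jr_j$. To find a nearly as good one, apply Lemma~\ref{lem:match} in each run with every vector $R\in\cL$. By Lemma~\ref{lem:round}, the best solution found costs at most $5(1+\gamma)^2\opt$, which is at most $(5+\eps)\opt$ if $\cL$ is built with $\gamma=\eps/15$. The running time grows by a factor of $|\cL|$ and stays within the stated bound.
\end{proof}

\begin{thebibliography}{CGK$^+$19}

\bibitem[ABB$^+$23]{ABB23}
F.~Abbasi, S.~Banerjee, J.~Byrka, P.~Chalermsook, A.~Gadekar, K.~Khodamoradi, D.~Marx, R.~Sharma, and J.~Spoerhase.
Parameterized approximation schemes for clustering with general norm objectives.
In \emph{FOCS}, 2023.

\bibitem[BERW24]{BERW24}
M.~Buchem, K.~Ettmayr, H.~K.~K. Rosado, and A.~Wiese.
A $(3+\eps)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds.
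In \emph{SODA}, 2024.

\bibitem[BLS23]{BLS23}
S.~Bandyapadhyay, W.~Lochet, and S.~Saurabh.
FPT constant-approximations for capacitated clustering to minimize the sum of cluster radii.
In \emph{SoCG}, pages 12:1--12:14, 2023.

\bibitem[CGK$^+$19]{CGKLL19}
V.~Cohen-Addad, A.~Gupta, A.~Kumar, E.~Lee, and J.~Li.
Tight FPT approximations for $k$-median and $k$-means.
In \emph{ICALP}, 2019.

\bibitem[CP04]{CP04}
M.~Charikar and R.~Panigrahy.
Clustering to minimize the sum of cluster diameters.
\emph{Journal of Computer and System Sciences}, 68(2):417--441, 2004.

\bibitem[DL26]{DL26}
H.~Dai and S.~Li.
Capacitated sum of radii: Improved FPT approximations and hardness bounds.
arXiv:2612.07177, 2026.

\bibitem[FG26]{FG26}
A.~Filtser and A.~Gadekar.
FPT approximations for capacitated sum of radii and diameters.
In \emph{SoCG}, pages 48:1--48:18, 2026. Numbering refers to the full version, arXiv:2409.04984.

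\bibitem[GGY26]{GGY26}
F.~Grandoni, A.~Gupta, and J.~Yadav.
FPT approximation schemes for min-sum radii and min-sum diameters clustering.
arXiv:2605.10895, 2026.

\bibitem[IV20]{IV20}
T.~Inamdar and K.~Varadarajan.
Capacitated sum-of-radii clustering: An FPT approximation.
In \emph{ESA}, pages 62:1--62:17, 2020.

\bibitem[JKY24]{JKY24}
R.~Jaiswal, A.~Kumar, and J.~Yadav.
FPT approximation for capacitated sum of radii.
In \emph{ITCS}, pages 65:1--65:21, 2024.

\end{thebibliography}
\end{document}
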